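\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\Kum{{\mathrm{Kum}_C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}

\title{The Coble quadric as a theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
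Let $p$ be a point on a smooth plane quartic $C$. Hecke lines map the moduli space $\SU_C(2,\cO(p))$ to the Grassmannian $G(2,8)$. Benedetti, Bolognesi, Faenzi and Manivel proved that a general four-form in eight variables cuts out such a moduli space as a Pfaffian locus. They also proved that this locus, as well as the image for general $(C,p)$, is the singular locus of a unique quadratic section. We give short proofs of these results, in which classical facts on theta divisors replace the free resolutions and computer calculations. A unique quadratic section singular along the image turns out to exist for every pair $(C,p)$, and we describe it in terms of vector bundles.
\end{abstract}

\maketitle

\section{Introduction}

Coble discovered that the Kummer threefold of a smooth plane quartic $C$ is the singular locus of exactly one quartic hypersurface $\cC\subset\PP^7$ \cite{Coble,Bea03}. Narasimhan and Ramanan later recognized in $\cC$ the moduli space $\SU_C(2)$ of semistable rank two bundles with trivial determinant \cite{NR87}. This made it possible to study its lines \cite{OPP} and its projective dual \cite{Pauly} through vector bundles. In another direction, Gruson, Sam and Weyman attached a curve $C$ and its quartic $\cC$ to a general four-form $v$ on an eight-dimensional space $V_8$ \cite{GSW}.

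The counterpart in odd degree is due to Benedetti, Bolognesi, Faenzi and Manivel \cite{BBFM}. At each point of $G=G(2,V_8)$, the form $v$ induces a skew form in six variables. Let
$$D\subset Q\subset G$$
be the loci where its rank is at most two and at most four. Then $Q$ is a quadratic section of $G$, which they call the Coble quadric, and $D$ is its singular locus. Their main results are the following two theorems.

\begin{theorem}\label{A}
For $v$ general, $D$ is isomorphic to the moduli space $\SU_C(2,L)$, where $L$ is any line bundle of odd degree.
\end{theorem}

\begin{theorem}\label{B}
For $v$ general, no quadratic section of $G$ other than $Q$ is singular along $D$.
\end{theorem}

The isomorphism is one of the Hecke maps $\varphi_p:\SU_C(2,\cO_C(p))\to G$, for a special point $p\in C$. A deformation argument \cite[\S 5.2]{BBFM} then produces a unique quadric for general $p$. We will reprove Theorems \ref{A} and \ref{B}, and obtain this last result in a stronger form.

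\begin{theorem}\label{C}
Let $C$ be any smooth plane quartic, let $p$ be any point of $C$, and let $2p+q+r$ be the divisor cut out by the tangent line at $p$.
\begin{enumerate}
\item Exactly one quadratic section $Q_p$ of $G$ is singular along the image of $\varphi_p$.
\item The line joining two distinct points $[E],[E']$ of $\cC$ belongs to $Q_p$ if and only if $\Hom(E,E'(p+q))\neq 0$.
\item For $(C,p)$ general, $\varphi_p$ is an embedding and its image is the singular scheme of $Q_p$.
\end{enumerate}
\end{theorem}

Assertion (2) is a modular interpretation of the quadric, as asked for in \cite[\S 5.3]{BBFM}. The generality assumption in (3) cannot be dropped (Remark \ref{bitangent}).

In \cite{BBFM}, Theorem \ref{B} is proved by computing the cohomology of the square of the ideal of $D$. This takes the resolution of the Pfaffian ideal, Bott's theorem for the Koszul complex of a rank $14$ bundle, and a further resolution found by computer. We restrict the equation of a quadric to the secant lines of the Kummer threefold instead. Uniqueness then becomes an elementary statement about divisors on the Jacobian. For existence, we observe that the condition in (2) defines a form of bidegree $(2,2)$ on $\PP^7\times\PP^7$, and a trace computation shows that it is singular along Hecke lines.

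For Theorem \ref{A} we keep the guiding idea of \cite{BBFM}: $D$ is a Fano variety of lines on $\cC$, so its maps to abelian varieties are constant. Two normal forms of three-forms suffice to carry this out. We need neither to reconstruct the ruling of $\cC$ from $v$, nor the two Chern class computations done by machine in \cite[\S 4]{BBFM}. The theorem of \cite{GSW} which defines $C$ is our starting point, as it is theirs, but no result of \cite{BBFM} is used.

Theorem \ref{C} is reminiscent of the quadratic line complex of a genus two curve \cite{NR69}, and sections of tensor products of rank two bundles already play a central role in \cite{Pauly}. Coble type hypersurfaces have been studied further in \cite{BBFM2,BBFM3,PRRS}. To our knowledge, the description (2), and assertion (1) for arbitrary $(C,p)$, are new.

\smallskip
Section 2 collects what we need about lines on $\cC$. Four-forms enter in section 3, which contains the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in section 4.

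\section{Lines on the even moduli space}

We work over $\CC$. In this section $C$ is any smooth plane quartic and $p$ is any point of $C$. The Jacobian $J=\Pic^0(C)$ is written additively, and $L_a$ is the line bundle of class $a\in J$. We set $\cM_p=\SU_C(2,\cO_C(p))$.

\subsection{Classical facts}
We will use the following results.
\begin{itemize}
\item[(F1)] $\SU_C(2)$ is an irreducible quartic hypersurface $\cC\subset\PP(V_8)$, whose Picard group is generated by $\cO(1)$. For each $\xi\in\Pic^2(C)$, the theta divisor $\{h^0(E\otimes\xi)\ne0\}$ is a hyperplane section. The smooth points of $\cC$ are the stable bundles. The other points form the Kummer threefold $\Kum$, which is the image of
$$k:J\to\PP(V_8),\qquad a\mapsto[L_a\oplus L_{-a}].$$
This map is given by the complete linear system $|2\Theta|$. See \cite{NR87,Bea88,DN}.
\item[(F2)] No quadric contains $\Kum$. By Riemann's addition formula, this amounts to the non-vanishing of the even theta constants, which holds since $C$ is not hyperelliptic. See \cite{Bea91}.
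\item[(F3)] $\cM_p$ is a smooth irreducible projective sixfold with Picard group $\ZZ$ \cite{Ram}.
\item[(F4)] For $F\in\cM_p$, the kernels of the surjections $F\to\cO_p$ are semistable, and they embed $\PP(F_p^\vee)$ as a line $\ell_F\subset\cC$. This defines a morphism $\varphi_p:\cM_p\to G$. See \cite[\S 3.4]{Bea91} and \cite[\S 1]{OPP}.
\end{itemize}
The lines $\ell_F$ are the \emph{Hecke lines at $p$}. A line in $\cC$ will be called \emph{stable} if it does not meet $\Kum$.

\subsection{General and special Hecke lines}
The existence of the quadric will come from stable Hecke lines, and its uniqueness from those that meet $\Kum$ twice.

\begin{lemma}\label{dense}
The general Hecke line at $p$ is stable, and the stable Hecke lines at $p$ sweep out a dense subset of $\cC$.
\end{lemma}

\begin{proof}
If $\ell_F$ is not stable, $F$ contains some $L_a$, so it is a non-split extension of $L_{-a}(p)$ by $L_a$. Since $h^1(L_{2a}(-p))=3$, such bundles depend on at most $3+2<6$ parameters.

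Let $E\in\cC$ be stable, and let $F\supset E$ be a bundle with $F/E\simeq\cO_p$. Then $F$ is stable, because a line subbundle of positive degree would meet $E$ in a subsheaf of non-negative degree. So the $\PP^1$-bundle of Hecke lines over $\cM_p$ dominates $\cC$, and so does any dense open subset of it.
\end{proof}

Consider in $J$ the curve
$$Y_p=(C-p)\cup(p-C).$$
Its two components are distinct since $C$ is not hyperelliptic. The next lemma is implicit in \cite[\S 1]{OPP}.

\begin{lemma}\label{secant}
If $a+b\in Y_p$ and $a\neq b$, then some Hecke line at $p$ contains $k(a)$ and $k(b)$.
\end{lemma}

\begin{proof}
Changing both signs if necessary, we may assume that $a+b=p-y$ with $y\in C$. Let $F\supset L_a\oplus L_b$ be an elementary modification at $y$, in a direction different from those of the two summands. Then $\det F=\cO_C(p)$, and both summands are saturated in $F$.

A line subbundle of $F$ of positive degree would meet $L_a\oplus L_b$ in a subsheaf of non-negative degree. As $a\ne b$, this subsheaf would be one of the summands, contradicting saturation. So $F\in\cM_p$. The kernel of $F\to(F/L_a)|_p$ contains $L_a$, so its class is $k(a)$. Thus $k(a)\in\ell_F$, and likewise $k(b)\in\ell_F$.
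\end{proof}

\subsection{The two kinds of stable lines}
The classification of stable lines is known \cite{Sun,MS}. We recall the argument of these papers, which is short in rank two, since we need the invariant that it provides.

Let $\ell$ be a stable line and let $\pi:C\times\ell\to C$ be the projection. The Brauer group of $\ell$ vanishes, so there is a bundle $\cE$ on $C\times\ell$ whose restriction $E_t$ to $C\times\{t\}$ has class $t$. It is unique up to a twist by $\cO_\ell(n)$. We fix the twist by requiring that $\cE$ restrict to $\cO\oplus\cO(-m)$, with $m\ge0$, on the general fiber of $\pi$. Then $\det\cE$ is the pull-back of $\cO_\ell(-m)$. By (F1) and Grothendieck--Riemann--Roch, $c_2(\cE)=\deg\ell=1$. The vector bundle
$$A_\ell=\pi_*\cE$$
on $C$ depends only on $\ell$.

\begin{lemma}\label{lines}
The bundle $A=A_\ell$ has degree $-1$, and one of the following holds.
\begin{enumerate}
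\item $A$ has rank one, and each $E_t$ is an extension of $A^{-1}$ by $A$. For a given $A$, such lines depend on at most four parameters.
\item $A$ has rank two, $\det A=\cO_C(-p)$ for some $p\in C$, and $\ell=\ell_F$ with $F=A(p)\in\cM_p$.
\end{enumerate}
Moreover, $A_{\ell_F}=F(-p)$ for every $F\in\cM_p$ such that $\ell_F$ is stable.
\end{lemma}

\begin{proof}
Suppose that $m>0$. Then $A$ is a line bundle. The map $\pi^*A\to\cE$ vanishes nowhere on the general fiber of $\pi$, and it vanishes identically on no fiber since $A$ is the whole direct image. So it has finitely many zeros, and their number is
$$c_2(\cE\otimes\pi^*A^{-1})=1+m\deg A.$$
Stability gives $\deg A<0$. Hence $\deg A=-1$ and there are no zeros. So $\ell$ lies in the image of the space of extensions $\PP H^1(A^2)\simeq\PP^3$. The lines on a variety of dimension at most three depend on at most four parameters.

Suppose that $m=0$. Then $A$ has rank two and $R^1\pi_*\cE$ is torsion, so that
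$$\deg A-4=\chi(A)\ge\chi(\cE)=-4-c_2(\cE)=-5.$$
The map $\pi^*A\to\cE$ is injective, and it is not an isomorphism since $c_2(\cE)\ne0$. Its determinant is thus a nonzero section of $\det A^\vee$ which vanishes somewhere. As $\deg A\ge-1$, it has a single simple zero $p$. Therefore $A\subset E_t\subset A(p)$ for all $t$, both quotients being $\cO_p$. The bundle $F=A(p)$ is stable as in Lemma \ref{dense}, and $\ell=\ell_F$.

Finally, for a stable line $\ell_F$ the bundle $\cE$ is the kernel of $\pi^*F\to\cO_{\{p\}\times\ell_F}(1)$. Its direct image is the kernel $F(-p)$ of $F\to F|_p$.
\end{proof}

The construction also applies to the geometric generic member of an irreducible family of stable lines. So it can be carried out in the family, after a generically finite base change. Since the result depends only on the line, $\ell\mapsto\det A_\ell$ is a rational map from the original family to $\Pic^{-1}(C)$.

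\section{The odd moduli space from a four-form}

In this section $v\in\wedge^4V_8^\vee$ is general. We show that $D$ is a Fano variety whose general point is a stable line, and we conclude with Lemma \ref{lines}.

\subsection{The curve of a four-form}
For $[x]\in\PP(V_8)$, the contraction $v_x$ of $v$ with $x$ is a three-form on $V_8/\CC x$. The group $\GL_7$ has finitely many orbits on three-forms in seven variables (see \cite{CH,AOP}). Writing $e^{ijk}=e^i\wedge e^j\wedge e^k$, the open orbit and the unique orbit of codimension four are those of
$$\omega_0=e^{123}+e^{456}+e^{147}+e^{257}+e^{367}\qquad\text{and}\qquad\omega_4=e^{123}+e^{456}+e^{147}.$$
The curve in Theorem \ref{A} is defined by the following result, in which we use (F1) to view the Coble quartic as a moduli space.

\begin{theorem}[{\cite[\S 6]{GSW}}]\label{gsw}
The points $[x]$ such that $v_x$ is not equivalent to $\omega_0$ form the Coble quartic $\cC=\SU_C(2)$ of a smooth plane quartic $C$. At the smooth points of $\Kum$, the form $v_x$ is equivalent to $\omega_4$.
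\end{theorem}

\subsection{The Pfaffian loci}
Let $\cQ$ be the rank six quotient bundle on $G$. Contraction turns $v$ into a section $\psi$ of $\wedge^2\cQ^\vee(1)$. The Pfaffian of $\psi$ is a section of $\det\cQ^\vee\otimes\cO_G(3)=\cO_G(2)$, with zero locus $Q$, and $D$ is the locus where $\psi$ has rank at most two. The next lemma is also in \cite{BBFM}.

\begin{lemma}\label{fano}
$D$ is smooth of pure dimension six, with canonical bundle $\cO_D(-2)$. It is the singular scheme of $Q$.
\end{lemma}

\begin{proof}
The bundle $\wedge^2\cQ^\vee(1)$ is generated by $\wedge^4V_8^\vee$. By generic smoothness, $\psi$ is transverse to the strata of forms of rank $4$, $2$ and $0$, whose codimensions are $1$, $6$ and $15$. As $\dim G=12$, the section $\psi$ vanishes nowhere, $Q\setminus D$ is smooth, and $D$ is smooth of pure dimension six. Near a point of $D$, we can split $\psi$ into an invertible block of size two and a block of size four. The six entries $z_{ij}$ of the latter are independent local equations of $D$, and $Q$ is given by $z_{12}z_{34}-z_{13}z_{24}+z_{14}z_{23}=0$. So its singular scheme is $D$.

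Let $\cK\subset\cQ|_D$ be the rank four kernel of $\psi$. The form $\psi$ identifies $\det(\cQ|_D/\cK)$ with $\cO_D(1)$, so $\det\cK$ is trivial. The normal bundle $\wedge^2\cK^\vee(1)$ of $D$ thus has determinant $\cO_D(6)$. Since $K_G=\cO_G(-8)$, we get $K_D=\cO_D(-2)$.
\end{proof}

\begin{lemma}\label{stable}
$D$ is not empty, and the general point of each of its components is a stable line in $\cC$.
\end{lemma}

\begin{proof}
The lines of $D$ through $[x]$ correspond to the points $[y]\in\PP(V_8/\CC x)$ such that the contraction $\iota_yv_x$ has rank at most two.

The form $\omega_0$ is invariant under $G_2$, which has just two orbits in $\PP^6$. Its contractions with the first and last basis vectors have ranks four and six, so no other rank occurs. By Theorem \ref{gsw}, every line of $D$ lies in $\cC$.

Next we compute
$$\iota_y\omega_4=y_1(e^{23}+e^{47})+y_4(e^{56}-e^{17})+y_7e^{14}+e^1\wedge\alpha+e^4\wedge\beta,$$
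where $\alpha=y_3e^2-y_2e^3$ and $\beta=y_6e^5-y_5e^6$. In the square of this form, $e^{2347}$ and $e^{1567}$ have coefficients $2y_1^2$ and $-2y_4^2$. When $y_1=y_4=0$, the square is $2e^1\wedge\alpha\wedge e^4\wedge\beta$, which vanishes exactly when $\alpha=0$ or $\beta=0$. So the lines of $D$ through a smooth point of $\Kum$ are parametrized by two planes.

It follows that $D$ is not empty, and that its lines through smooth points of $\Kum$ depend on at most five parameters. A component of $D$ containing no stable line would therefore consist of lines through one of the $64$ singular points of $\Kum$. It would be a linear $\PP^6$, contradicting $K_D=\cO_D(-2)$.
\end{proof}

\subsection{Identifying $D$}
All the spaces $\SU_C(2,L)$ with $L$ of odd degree are isomorphic, so Theorem \ref{A} is contained in the following statement.

\begin{theorem}\label{main}
There is a point $p\in C$ such that $\varphi_p$ is an isomorphism from $\cM_p$ onto $D$.
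\end{theorem}

\begin{proof}
Let $D_0$ be a component of $D$. By Lemma \ref{stable}, we have a rational map $D_0\dashrightarrow\Pic^{-1}(C)$ sending $\ell$ to $\det A_\ell$. It is constant, because the Fano manifold $D_0$ has no nonzero holomorphic one-form. Since $\dim D_0=6$, the general line of $D_0$ must be of the second kind in Lemma \ref{lines}, for a fixed point $p$. So $D_0\subset\varphi_p(\cM_p)$, and equality holds for dimension reasons.

For $p\ne p'$, the images of $\varphi_p$ and $\varphi_{p'}$ meet. Indeed, take $a$ general and $b=p-p'-a$. Then $k(a)\neq k(b)$ and $a+b\in Y_p\cap Y_{p'}$, so by Lemma \ref{secant} the line through $k(a)$ and $k(b)$ belongs to both images. The components of the smooth variety $D$ are disjoint, so $D=D_0$.

The morphism $\varphi_p:\cM_p\to D$ is finite by (F3), and birational by the last assertion of Lemma \ref{lines}. Since $D$ is smooth, it is an isomorphism.
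\end{proof}

\section{The quadric of a pointed curve}

We return to an arbitrary pair $(C,p)$, and write $K_C=\cO_C(2p+q+r)$. The points $p,q,r$ need not be distinct. We prove that at most one quadratic section is singular along $\varphi_p(\cM_p)$, then we construct one, and finally we determine its singular locus in the general case.

Evaluation on $x\wedge y$ identifies the sections of $\cO_G(2)$ with the forms $T(x,y)$ of bidegree $(2,2)$ on $V_8\times V_8$ that are invariant under the action of $\SL_2$ on the pair $(x,y)$. The quadratic section defined by $T$ is singular at $[U]\in G$ exactly when $T$ and $dT$ vanish on $U\times U$.

\subsection{Uniqueness}
Put $Y=Y_p$, and consider in $J$ the theta divisors
$$\Theta_q=\{a\mid h^0(L_a(p+q))\ne0\},\qquad\Theta_r=\{a\mid h^0(L_a(p+r))\ne0\}.$$
They are smooth surfaces, and $\Theta_r=-\Theta_q$ by Serre duality. Both contain $C-p$, hence both contain $Y$. By (F1), the symmetric line bundle $\cL=\cO_J(\Theta_q+\Theta_r)$ is $k^*\cO(1)$.

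We first recall Weil's decomposition of the intersection of two theta divisors (see \cite[Lecture IV]{Mum75}), in the form
\begin{equation}\label{weil}
\cO_{\Theta_q}(Y)\simeq\cO_J(\Theta_r)|_{\Theta_q}.
\end{equation}
With respect to the principal polarization both sides have degree six. So it suffices to find a nonzero section of the right hand side that vanishes on $Y$. If $q\ne r$, take an equation of $\Theta_r$. If $q=r$, let $\theta$ be a theta function defining $\Theta_q$, and let $\partial$ be a constant vector field in the tangent direction of $C$ at $q$. Since $\Theta_q=(C-p)+(C-q)$, the field $\partial$ is tangent to $\Theta_q$ along $C-p$, and by symmetry along $Y$. It is not tangent everywhere, since $\Theta_q$ is ample. So we can take $\partial\theta|_{\Theta_q}$, and in this case $Y$ is the scheme $\{\theta=\partial\theta=0\}$.

\begin{lemma}\label{key}
Let $\eta\in\Pic^0(J)$ satisfy $\eta^2\simeq\cO_J$. If a divisor $Z\in|\cL\otimes\eta|$ is singular along $Y$, then $Z=\Theta_q+\Theta_r$. In particular $\eta$ is trivial.
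\end{lemma}

\begin{proof}
We use two remarks. The restriction map $\Pic(J)\to\Pic(\Theta_q)$ is injective, by the Lefschetz theorem. And if $\cO_J(\Theta_q-\Theta_r)$ is two-torsion, then $2q\sim2r$, so $q=r$ because $C$ is not hyperelliptic.

Suppose that $Z$ does not contain $\Theta_q$. Then $Z|_{\Theta_q}-2Y$ is effective, and numerically trivial by \eqref{weil}, so it is zero. Hence $Z\sim2\Theta_r$. This gives $\eta\simeq\cO_J(\Theta_r-\Theta_q)$, and so $q=r$. Now $\theta\,\partial^2\theta-(\partial\theta)^2=\theta^2\,\partial^2\log\theta$ is a section of $\cO_J(2\Theta_q)$ which also cuts out $2Y$ on $\Theta_q$. As $h^0(\cO_J(\Theta_q))=1$, the divisor $Z$ has an equation
$$\theta\,\partial^2\theta-(\partial\theta)^2+c\,\theta^2=0,\qquad c\in\CC.$$
Along $Y$ the differential of this equation is $\partial^2\theta\cdot d\theta$. So $\partial^2\theta$ vanishes on $Y$, which means that $\partial$ is tangent to $Y$. This is absurd, since a curve of genus three has no nonzero vector field.

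So $Z=\Theta_q+Z'$, where $Z'$ is a translate of $\Theta_q$. As $\Theta_q$ is smooth, $Z'$ contains $Y$. If $Z'\ne\Theta_q$, then $Z'|_{\Theta_q}=Y$ for degree reasons, so $Z'\sim\Theta_r$ by \eqref{weil}, and $Z'=\Theta_r$. If $Z'=\Theta_q$, then $\eta\simeq\cO_J(\Theta_q-\Theta_r)$, so $q=r$ and again $Z'=\Theta_r$.
\end{proof}

\begin{prop}\label{unique}
At most one quadratic section of $G$ is singular along $\varphi_p(\cM_p)$.
\end{prop}

\begin{proof}
Let $T$ be an equation of such a section, and let
$$t=(k\times k)^*T\in H^0(J\times J,\cL^2\boxtimes\cL^2).$$
By (F2), $t$ determines $T$. Consider the isogeny $\mu(a,b)=(a+b,a-b)$ of $J\times J$. By Lemma \ref{secant}, applied to $(a,b)$ and to $(a,-b)$, the section $t$ is singular along a dense subset of $\mu^{-1}\big((Y\times J)\cup(J\times Y)\big)$, hence along all of it.

As $\cL$ is symmetric, $\mu^*(\cL\boxtimes\cL)\simeq\cL^2\boxtimes\cL^2$ \cite[\S 3]{Mum66}. The line bundles whose pull-back by $\mu$ is trivial are the $\eta\boxtimes\eta$ with $\eta^2\simeq\cO_J$, and $\mu_*\cO$ is their direct sum. This gives the decomposition into eigenspaces for $\ker\mu$:
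$$H^0(\cL^2\boxtimes\cL^2)=\bigoplus_{\eta^2\simeq\cO_J}\mu^*\big(H^0(\cL\otimes\eta)\otimes H^0(\cL\otimes\eta)\big).$$
The singularity condition on $t$ is linear and invariant under $\ker\mu$, so each component of $t$ satisfies it. Let $S_\eta\subset H^0(\cL\otimes\eta)$ be the space of sections singular along $Y$. Since $\mu$ is \'etale, the component of $t$ indexed by $\eta$ lies in $\mu^*(S_\eta\otimes S_\eta)$. By Lemma \ref{key}, $t$ is therefore a multiple of $\mu^*(s\boxtimes s)$, where $s$ is an equation of $\Theta_q+\Theta_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have $D=\varphi_p(\cM_p)$ by Theorem \ref{main}, and $Q$ is singular along $D$ by Lemma \ref{fano}. Apply Proposition \ref{unique}.
\end{proof}

\subsection{Existence}
For $[E],[E']\in\cC$, the bundle
$$W=\mathcal Hom(E,E')(p+q)$$
is semistable of rank four, with $\chi(W)=0$. In the moduli space of such bundles, the condition $h^0(W)\ne0$ defines a Cartier divisor, the generalized theta divisor \cite{DN}. Let $\Delta$ be its pull-back to $\cC\times\cC$. If one of the two bundles is fixed and equal to $L_a\oplus L_{-a}$, then $\Delta$ restricts to a sum of two hyperplane sections, by (F1). So $\Delta$ is a divisor of bidegree $(2,2)$. Since $H^0(\cC,\cO(2))=S^2V_8^\vee$, it is cut out by a nonzero form
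$$T\in S^2V_8^\vee\otimes S^2V_8^\vee.$$

Recall the first order description of a theta divisor (see \cite{Las}). In any family it is locally defined by the determinant of a square matrix with kernel $H^0(W)$ and cokernel $H^1(W)$. If $h^0(W)\ge2$, the differential of this determinant vanishes. If $h^0(W)=1$, let $\sigma$ and $\sigma'$ generate $H^0(W)$ and $H^0(W^\vee\otimes K_C)$. The derivative along a deformation $\epsilon\in H^1(\mathcal End\,W)$ is then proportional to the Serre pairing $\langle\epsilon\cdot\sigma,\sigma'\rangle$.

\begin{lemma}\label{trace}
If $E$ and $E'$ lie on the same stable Hecke line at $p$, then $([E],[E'])$ is a singular point of $\Delta$.
\end{lemma}

\begin{proof}
Let $\ell_F$ be this line. We have $E\subset F\subset E'(p)$ and $E'\subset F\subset E(p)$, whence inclusions
$$\sigma:E\to E'(p+q),\qquad\sigma':E'\to E(p+r).$$
These are nonzero sections of $W$ and $W^\vee\otimes K_C$. So our point lies on $\Delta$, and we may assume that $h^0(W)=1$. Both $\sigma'\sigma$ and $\sigma\sigma'$ are multiplication by the one-form $\omega$ with divisor $2p+q+r$. A tangent vector to $\cC\times\cC$ is a pair of traceless classes $\epsilon\in H^1(\mathcal End\,E)$ and $\epsilon'\in H^1(\mathcal End\,E')$. The corresponding pairing is
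$$\tr\big(\sigma'(\epsilon'\sigma-\sigma\epsilon)\big)=\omega\cdot(\tr\epsilon'-\tr\epsilon)=0\quad\text{in }H^1(K_C),$$
which proves the claim.
\end{proof}

\begin{prop}\label{exist}
The form $T$ is $\SL_2$-invariant, and the quadratic section $Q_p$ that it defines is singular along $\varphi_p(\cM_p)$.
\end{prop}

\begin{proof}
Let $f$ be an equation of $\cC$, and let $d_1T$, $d_2T$ be the differentials of $T$ in its two arguments. Let $\ell=\PP(U)$ be a stable Hecke line at $p$, and fix $x\in U\setminus\{0\}$. For $y\in U\setminus\{0\}$ we have $df(y)\ne0$, and by Lemma \ref{trace} the linear form $d_2T(x,y)$ vanishes on the kernel of $df(y)$. Hence
$$d_2T(x,y)=\lambda(y)\,df(y)$$
for a regular function $\lambda$ on $U\setminus\{0\}$. The left hand side is linear in $y$, while $df$ is cubic. So $\lambda$ is a section of $\cO_\ell(-2)$, and it vanishes. The same argument applies to $d_1T$, and we obtain
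\begin{equation}\label{vanish}
T=0\quad\text{and}\quad dT=0\qquad\text{on }U\times U.
\end{equation}

In particular, by Lemma \ref{dense}, the cubic map $x\mapsto d_2T(x,x)$ vanishes on the irreducible quartic $\cC$. So it vanishes identically. In other words, every $x\in V_8$ lies in the kernel of the quadratic form $T(x,\cdot)$, and $T(x,y+cx)=T(x,y)$ for all $c\in\CC$. Likewise $T(x+cy,y)=T(x,y)$. These substitutions generate $\SL_2$, so $T$ defines a quadratic section $Q_p$ of $G$. By \eqref{vanish} it is singular at all stable Hecke lines at $p$, and these are dense in $\varphi_p(\cM_p)$.
\end{proof}

Propositions \ref{unique} and \ref{exist} prove Theorem \ref{C}(1). Assertion (2) holds by the definition of $T$.

\subsection{The singular locus}
It remains to spread out the description given in Lemma \ref{fano}.

\begin{proof}[Proof of Theorem \ref{C}(3)]
Let $B$ be the smooth irreducible variety of pointed smooth quartics in $\PP^2$. The spaces $\cM_p$ form a smooth projective family $\cM\to B$, and the Hecke maps define a morphism $\varphi$ from $\cM$ to the relative Grassmannian. Being singular along $\varphi_p(\cM_p)$ is a closed condition in the projective bundle of quadratic sections over $B$. It has exactly one solution over each point of $B$, so the $Q_p$ form an algebraic family. Let $\Sigma$ be its relative singular scheme.

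Let $b_0\in B$ be a pair given by Theorem \ref{main}. Then $\varphi$ is a closed embedding over $b_0$, hence over a neighborhood of $b_0$, where we view $\cM$ as a subscheme of $\Sigma$. Over $b_0$ we have $Q_p=Q$, so $\cM$ and $\Sigma$ have the same fiber by Lemma \ref{fano}. As $\cM$ is flat over $B$, its ideal sheaf in $\Sigma$ restricts to zero on this fiber. By Nakayama's lemma and properness, $\cM=\Sigma$ over an open neighborhood of $b_0$.
\end{proof}

In particular, for the curve $C$ attached to a general four-form, the conclusion of (3) holds for all but finitely many points $p\in C$.

\begin{remark}\label{bitangent}
Some points must be excluded on every curve. Suppose that $p$ lies on a bitangent, so that $q=r$. Then $p+q$ is an odd theta characteristic, and $\theta$ can be chosen odd. The section $t$ in the proof of Proposition \ref{unique} is, up to a scalar, the square of $\theta(a+b)\theta(a-b)$. This product is a skew-symmetric section of $\cL\boxtimes\cL$, that is, an element of $\wedge^2V_8^\vee$. So $Q_p$ is a double hyperplane section of $G$.
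\end{remark}

\end{document}
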